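\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\av}{\mathsf M}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Extremal Disks and Rational Curves on Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Guo, and Xie proved analytically that a Fano manifold contains a
holomorphic sphere of controlled area which meets a given compact fiber
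of a local submersion and leaves it. We give a short proof of their
theorem by solving one extremal problem for bounded holomorphic disks in
the anticanonical cone. Montel's theorem and a rescaling of Taylor series
give the extremal disk, and the Beurling--Lax theorem gives the only
estimate needed. The sphere has anticanonical degree at most $n+1$ in
dimension $n$, which implies the sharp area bound.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The construction problem}

We give a short function-theoretic construction of rational curves on a
Fano manifold, that is, on a compact connected complex manifold $X$ for
which $K_X^{-1}$ is ample.

Mori~\cite{Mori} found such curves by reduction to positive
characteristic. By developing his method, Campana~\cite{Campana} and
Koll\'ar, Miyaoka, and Mori~\cite{KMM} proved that Fano manifolds are
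rationally connected. The central step is to produce a rational curve
that leaves a fiber of a given fibration.

Du, Guo, and Xie~\cite{DGX} carried out this step analytically. They
lower the area of a holomorphic disk and enlarge its source in turn. To
iterate, they need uniform estimates, which come from a corona theorem
and a Stein retraction. They also need a nested sequence of limits, each
analyzed by Gromov compactness.

Two further constructions have appeared since. Guo and Xie~\cite{GX}
prove the Miyaoka--Mori criterion in characteristic zero by intersection
theory on weighted jet spaces of the affine cone, and then bound the
degree by bend-and-break. Li, Sun, Wang, and Zhou~\cite{LSWZ} work on
compact K\"ahler manifolds and minimize a functional built from the area,
weighted areas, and a Green energy. Their proof uses Gromov compactness,
Sobolev regularity of the minimizer up to the boundary, Sobolev frames,
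and Stein neighborhoods of graphs. Extremal disks also underlie OpenAI's
work on Kobayashi's ampleness conjecture~\cite{OAI}. The results
of~\cite{GX,LSWZ} apply far beyond Fano manifolds, and their main
statements concern curves through a point. Our aim is a direct proof of
the relative theorem of~\cite{DGX}.

\subsection{Main results}

As in~\cite{DGX}, the Ricci form is normalized to represent
$2\pi c_1(X)$. The following is~\cite[Theorem~1.1]{DGX}.

\begin{theorem}\label{thm:area}
Let $\omega$ be a K\"ahler metric on a Fano $n$-fold $X$ with
$\Ric(\omega)\geq\kappa\omega$, where $\kappa>0$. Let $q:N\to Y$ be a
holomorphic map from an open set $N\subset X$ to a complex manifold of
positive dimension, and let $F=q^{-1}(y_0)$ be a nonempty compact fiber
near which $q$ is a submersion. Then some nonconstant holomorphic map
$u:\PP^1\to X$ satisfies
\[
 u(\PP^1)\cap F\neq\varnothing,\qquad u(\PP^1)\not\subset F,\qquad
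 \int_{\PP^1}u^*\omega\leq\frac{2\pi(n+1)}{\kappa}.
\]
\end{theorem}

We deduce it from a statement that involves no metric.

\begin{theorem}\label{thm:degree}
Let $F$ be a nonempty compact subset of a Fano $n$-fold $X$. Suppose that
$b$ is a holomorphic function on an open set $N\supset F$ and that
$\dd b\neq0$ at every point of $F$. Then some holomorphic map
$u:\PP^1\to X$ satisfies
\[
 u(\PP^1)\cap F\neq\varnothing,\qquad u(\PP^1)\not\subset F,\qquad
 \deg u^*K_X^{-1}\leq n+1.
\]
\end{theorem}

Our contribution is the proof. The statement could be recovered from
rational connectedness by bend-and-break, but rational connectedness is
its intended application. We assume no result on the existence,
deformation, or compactness of rational curves. Apart from basic complex
analysis, the inputs are Serre's theorems on ample line bundles and the
Beurling--Lax theorem.

\subsection{The extremal problem and its estimate}

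Embed $X$ by a power $K_X^{-k}$ and put $d=k(n+1)$. Fix a small $r>0$.
We consider bounded holomorphic maps $s$ from the unit disk to the
punctured cone over $X$ whose projection $[s]$ sends $r$ into $F$, and
attach to them the numbers
\[
 \ell(s)=(b\circ[s])'(r),\qquad \mu(s)=|s(0)|/\norm{s}_{H^2}.
\]
Under the constraint $\mu\geq r^{d+1/2}$, we maximize first $|\ell|$ and
then $\mu$. The constraint allows a limit of such maps to vanish at $r$
to order at most $d$. Hence either the maximum is attained, or rescaling
at $r$ gives the required sphere. At a maximum, a second variation shows
that $\mu\geq cr^d$, with $c$ independent of $r$. The constraint is then
strict, so a small deformation increases $|\ell|$, which is impossible.

Several ideas are taken from~\cite{DGX}. These are the marked value that
moves in $F$, the single scalar derivative $\ell$ and its passage to the
limit, and the vanishing orders $(2,1,\ldots,1)$ responsible for the
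number $n+1$. The Beurling--Lax basis plays the part of the
boundary-unitary frames of~\cite{WM,BR} used there. Varying an extremal
disk is the strategy of~\cite{OAI,LSWZ}. For a normalized disk,
$-\log\mu$ is the Nevanlinna characteristic, an instance of the
logarithmically weighted functional in~\cite{LSWZ}. The cone appears in
both~\cite{DGX} and~\cite{GX}, and deformation by flows of spanning
vector fields is the local form of Gromov's sprays~\cite{Gromov}.

The simplification comes from replacing area by a Hardy norm in the cone,
and from separating the marked point $r$ from the evaluation point $0$.
The functional $\mu$ contains no derivative, so the extremal disk needs no
boundary regularity. Its second variation is Parseval's identity, and an
isomorphism of line bundles replaces the curvature calculation. No
iteration is needed.

\par\smallskip\noindent{\bfseries Plan of the paper.}\par\nobreak
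\smallskip\noindent
Section~\ref{sec:sphere} derives both theorems from three statements,
which are proved in Sections~\ref{sec:variations}--\ref{sec:rescaling}.
Section~\ref{sec:applications} records the standard consequences.

\section{Construction of a relative sphere}\label{sec:sphere}

\subsection{Marked disks and their normalization}

Let $X,F,N,b$ be as in Theorem~\ref{thm:degree}. Fix $k\geq1$ and an
embedding $X\subset\PP^{m-1}$ with $\cO_X(1)\simeq K_X^{-k}$, and set
\[
 d=k(n+1).
\]
Let $\widehat X\subset\C^m$ be the affine cone over $X$. Then
$Z=\widehat X\setminus\{0\}$ is a closed submanifold of
$\C^m\setminus\{0\}$ of dimension $n+1$, and $x\mapsto[x]$ is a
submersion from $Z$ onto $X$. A \emph{sphere} is a holomorphic map
$u:\PP^1\to X$, possibly constant. Its \emph{degree} is
$\deg u^*\cO_X(1)=k\deg u^*K_X^{-1}$.

We write $\D$ for the unit disk, $|\cdot|$ for Euclidean norms, and
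$\av_\rho$ for the mean over the circle $|z|=\rho$. The Hardy space
$H^2(\C^m)$ consists of the holomorphic maps $\sigma:\D\to\C^m$ with
\[
 \norm{\sigma}^2=\sup_{\rho<1}\av_\rho(|\sigma|^2)<\infty.
\]

Let $0<r<1$. A \emph{marked disk} is a bounded holomorphic map
$s:\D\to Z$ with $[s(r)]\in F$. For a marked disk, put
\[
 \ell(s)=(b\circ[s])'(r)\in\C,\qquad
 \mu(s)=\frac{|s(0)|}{\norm s}\in(0,1].
\]
A holomorphic map $s:\D\to Z$ is \emph{normalized} if
\begin{equation}\label{eq:normalized}
 |s|\leq1,\qquad \lim_{\rho\to1}\av_\rho(\log|s|)=0.
\end{equation}
Concavity of the logarithm gives $\av_\rho(\log|s|)\leq\log\norm s$, so a
normalized map has $\norm s=1$. The next lemma is a form of the classical
Riesz factorization.

\begin{lemma}\label{lem:normalize}
Let $\sigma\in H^2(\C^m)$ take values in $\widehat X$, with
$\sigma(0)\neq0$, and let $\nu\geq0$ be its order of vanishing at $r$.
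Then $\sigma=gs$, where $g$ is a holomorphic function on $\D$, the map
$s$ is normalized, and
\[
 |s(0)|\geq r^{-\nu}\,\frac{|\sigma(0)|}{\norm\sigma}.
\]
\end{lemma}

\begin{proof}
By the Weierstrass theorem, there is a holomorphic function $g_0$ with
$g_0(0)=1$ whose zeros, with multiplicities, are the common zeros of the
components of $\sigma$. Then $\sigma/g_0$ maps $\D$ into $Z$, and
$\varphi=\log|\sigma/g_0|$ is subharmonic. Jensen's formula gives
$\av_\rho(\log|g_0|)\geq\nu\log(\rho/r)$ for $\rho>r$. The increasing
means of $\varphi$ therefore have a finite limit
\[
 L=\lim_{\rho\to1}\av_\rho(\varphi)\leq\log\norm\sigma+\nu\log r.
\]
By Harnack's theorem, the Poisson integrals of $\varphi$ over the circles
$|z|=\rho$ increase to a harmonic function on $\D$. Write it as
$\operatorname{Re}f$ with $f$ holomorphic. Then
$\operatorname{Re}f\geq\varphi$ and $\operatorname{Re}f(0)=L$, so
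$s=\exp(-f)\,\sigma/g_0$ has the stated properties.
\end{proof}

\subsection{The two variations and limits at the marked point}

The first variation moves the scalar derivative freely.

\begin{proposition}\label{prop:move}
Let $s$ be a normalized marked disk. There are marked disks $s_t$, defined
for small $t\in\C$, such that $\ell(s_t)=\ell(s)+t$ and
$\mu(s_t)\to\mu(s)$ as $t\to0$.
\end{proposition}

Call a normalized marked disk $s$ \emph{extremal} if
$\mu(\tilde s)\leq\mu(s)$ for every marked disk $\tilde s$ with
$\ell(\tilde s)=\ell(s)$. The second variation keeps the center of such a
disk away from the vertex of the cone.

\begin{proposition}\label{prop:estimate}
There is a constant $c>0$, depending only on $X\subset\PP^{m-1}$, such
that for every $r\in(0,1)$ each extremal disk satisfies $\mu(s)\geq cr^d$.
\end{proposition}

For the passage to the limit we use the negation of the conclusion of
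Theorem~\ref{thm:degree}:
\begin{equation}\label{eq:H}
 \text{every sphere of degree at most $d$ that meets $F$ is contained
 in $F$.}\tag{H}
\end{equation}

\begin{lemma}\label{lem:rescale}
Assume \eqref{eq:H}. Let $U\subset\C$ be an open disk, let $z_*\in U$, and
let holomorphic maps $s_j:U\to Z$ converge locally uniformly to a map
\[
 \sigma(z)=(z-z_*)^\nu\bigl(v+O(z-z_*)\bigr),\qquad
 v\neq0,\quad 0\leq\nu\leq d.
\]
If $z_j\to z_*$ and $[s_j(z_j)]\to y$, then $y\in F$ if and only if
$[v]\in F$.
\end{lemma}

These three statements are proved in Sections~\ref{sec:variations},
\ref{sec:determinant}, and~\ref{sec:rescaling}, respectively.

\subsection{The extremal disk and the relative sphere}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Assume \eqref{eq:H}. Take $c$ from Proposition~\ref{prop:estimate} and fix
$0<r<\min\{1,c^2\}$. Let $\cA$ be the set of marked disks with
$\mu\geq r^{d+1/2}$. It contains the constant marked disks, for which
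$\mu=1$. Let $(\ell_*,\mu_*)$ be the lexicographically largest point in
the closure of
\[
 \{(|\ell(s)|,\mu(s)):s\in\cA\}
\]
in the compact space $[0,\infty]\times[0,1]$. Choose $s_j\in\cA$ with
$|\ell(s_j)|\to\ell_*$ and $\mu(s_j)\to\mu_*$. After multiplication by
constants, we may assume $\norm{s_j}=1$.

By Montel's theorem, a subsequence converges locally uniformly to a map
$\sigma:\D\to\widehat X$ with $\norm\sigma\leq1$ and $|\sigma(0)|=\mu_*$.
Write $\sigma=gs$ as in Lemma~\ref{lem:normalize}. If $\nu$ is the order
of $\sigma$ at $r$, then
\begin{equation}\label{eq:order}
 1\geq|s(0)|\geq r^{-\nu}\mu_*\geq r^{d+1/2-\nu}.
\end{equation}
Thus $\nu\leq d$. The leading coefficient of $\sigma$ at $r$ is a nonzero
multiple of $s(r)$. Since a subsequence of $[s_j(r)]$ converges in $F$,
Lemma~\ref{lem:rescale} gives $[s(r)]\in F$. So $s$ is a normalized marked
disk.

Choose an open set $W$ with $F\subset W\Subset N$. There is a disk
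$\Delta$ about $r$ such that $[s_j](\Delta)\subset W$ for all large $j$.
Otherwise, along a subsequence, we could find $z_j\to r$ with
$[s_j(z_j)]\to y\notin W$, contrary to Lemma~\ref{lem:rescale}. Away from
the isolated zeros of $\sigma$ we have $[s_j]\to[s]$, and hence
$[s](\Delta)\subset\overline W$. The functions $b\circ[s_j]$ are uniformly
bounded on $\Delta$, so by Vitali's theorem they converge to $b\circ[s]$
locally uniformly on all of $\Delta$. It follows that
\[
 \ell_*=\lim_j|\ell(s_j)|=|\ell(s)|<\infty.
\]

By \eqref{eq:order}, $\mu(s)\geq\mu_*$. A marked disk with the same value
of $\ell$ and a larger value of $\mu$ would lie in $\cA$ and contradict
the choice of $\mu_*$. Hence $s$ is extremal, and
Proposition~\ref{prop:estimate} gives
\[
 \mu(s)\geq cr^d>r^{d+1/2}.
\]
The disks $s_t$ of Proposition~\ref{prop:move} therefore belong to $\cA$
for all small $t$. Some of them satisfy
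$|\ell(s_t)|=|\ell(s)+t|>\ell_*$, a contradiction. Thus \eqref{eq:H}
fails, which is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $b$ be the composition of $q$ with one coordinate of a chart about
$y_0$. It is holomorphic near $F$, and $\dd b\neq0$ on $F$ because $q$ is a
submersion there. The sphere $u$ given by Theorem~\ref{thm:degree} meets
both $F$ and its complement, so it is nonconstant. Moreover,
\[
 \kappa\int_{\PP^1}u^*\omega\leq\int_{\PP^1}u^*\Ric(\omega)
 =2\pi\deg u^*K_X^{-1}\leq2\pi(n+1).\qedhere
\]
\end{proof}

\section{Holomorphic variations in the cone}\label{sec:variations}

The subspace $T_xZ\subset\C^m$ depends only on $[x]$. These subspaces form
an algebraic subbundle $E\subset X\times\C^m$ of rank $n+1$. By Serre's
theorems~\cite[II.5.17 and III.5.2]{Hartshorne}, for some $e\geq1$ the
bundle $E\otimes\cO_X(e)$ is globally generated and every section of
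$\cO_X(e)$ is the restriction of a homogeneous polynomial. We can thus fix
homogeneous polynomial maps $V_1,\ldots,V_J:\C^m\to\C^m$ of degree $e$
with
\[
 \operatorname{span}\{V_1(x),\ldots,V_J(x)\}=T_xZ\qquad(x\in Z).
\]

For $a\in\C^J$, put $V_a=\sum_ia_iV_i$, and let $\Phi(a,x)$ be the
time-one flow of the vector field $V_a$ starting at $x$. For some
$\varepsilon_0>0$, the map $\Phi$ is holomorphic and bounded on
$\{|a|<\varepsilon_0\}\times\{|x|<2\}$. It satisfies
\begin{equation}\label{eq:flow}
 \Phi(0,x)=x,\qquad \partial_t\Phi(ta,x)|_{t=0}=V_a(x).
\end{equation}
Since $V_a(0)=0$, a trajectory starting in $Z$ never reaches the vertex.
It stays in $Z$ because $V_a$ is tangent to $Z$.

Fix a normalized marked disk $s$. Put $\beta(x)=b([x])$ for $x\in Z$ near
$s(r)$, and define
\[
 \lambda(a)=\dd\beta_{s(r)}\bigl(V_a(s(r))\bigr)\qquad(a\in\C^J).
\]
This linear form is nonzero, since $\dd b\neq0$ on $F$. Given polynomial
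maps $p_0:\C\to\C$ and $p:\C\to\C^J$ with $p(r)=0$, set
\begin{equation}\label{eq:family}
 s_t(z)=\exp(tp_0(z))\,\Phi\bigl(tp(z),s(z)\bigr).
\end{equation}
For some $t_0>0$, this is a bounded holomorphic map from
$\{|t|<t_0\}\times\D$ to $Z$. Each $s_t$ is a marked disk, since
$[s_t(r)]=[s(r)]$. By Cauchy's estimates, the Taylor series in $t$
converges in the supremum norm on $\D$, and it begins
\begin{equation}\label{eq:field}
 s_t=s+t\xi+\cdots,\qquad \xi(z)=p_0(z)s(z)+V_{p(z)}(s(z)).
\end{equation}
By \eqref{eq:flow}, the map $z\mapsto\Phi(tp(z),s(z))$ has value $s(r)$
and derivative $s'(r)+tV_{p'(r)}(s(r))$ at $z=r$. The scalar factor in
\eqref{eq:family} does not affect $[s_t]$. We obtain the exact formula
\begin{equation}\label{eq:ell}
 \ell(s_t)=\ell(s)+t\,\lambda(p'(r)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:move}]
Take $p_0=0$ and $p(z)=(z-r)a$, where $\lambda(a)=1$. Then
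$\ell(s_t)=\ell(s)+t$, and $s_t\to s$ uniformly on $\D$ as $t\to0$.
\end{proof}

Call a field $\xi$ \emph{admissible} if it has the form \eqref{eq:field}
with $p(r)=0$ and $\lambda(p'(r))=0$. Admissible fields are bounded. They
form a vector space that is stable under multiplication by $z$, because
$(zp)'(r)=rp'(r)$.

\begin{lemma}\label{lem:second}
If $s$ is extremal, then $|\xi(0)|\leq\mu(s)\norm\xi$ for every admissible
field $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, the corresponding family has $\ell(s_t)=\ell(s)$.
Extremality gives $|s_t(0)|^2\leq\mu(s)^2\norm{s_t}^2$. Averaging over
$|t|=\varepsilon$ and using Parseval's identity, we get
\[
 |s(0)|^2+\varepsilon^2|\xi(0)|^2
 \leq\mu(s)^2\bigl(\norm s^2+\varepsilon^2\norm\xi^2\bigr)
 +O(\varepsilon^4).
\]
The constant terms cancel. Divide by $\varepsilon^2$ and let
$\varepsilon\to0$.
\end{proof}

\section{Invariant subspaces and the determinant estimate}
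\label{sec:determinant}

We apply Lemma~\ref{lem:second} to a basis supplied by the Beurling--Lax
theorem~\cite{Lax,Halmos}; see also~\cite[Chapter~V, Section~3]{SNF}.

\begin{theorem}[Beurling--Lax]\label{thm:BL}
Let $\cH\subset H^2(\C^m)$ be a nonzero closed subspace with
$z\cH\subset\cH$. There are bounded holomorphic maps
$\theta_1,\ldots,\theta_{m'}:\D\to\C^m$, with $1\leq m'\leq m$, whose
boundary values are orthonormal at almost every point of $\partial\D$,
such that
\[
 \cH=\Bigl\{\sum_if_i\theta_i:\ f_1,\ldots,f_{m'}\in H^2(\C)\Bigr\}.
\]
\end{theorem}

In this section the positive constants $c_0,c_1,C$ depend only on the
embedding and on the fields $V_i$ chosen for it. In particular, they are
independent of $r$ and $s$.

\begin{lemma}\label{lem:wedge}
If $s$ is extremal, there is a holomorphic section $w$ of $[s]^*\det E$
over $\D$ such that
\[
 |w(0)|\leq\mu(s)^{n+1},\qquad
 |w(z)|\geq c_1|z-r|^{n+1}|s(z)|^{ne+1}\quad(z\in\D).
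\]
\end{lemma}

\begin{proof}
Let $\cH$ be the closure of the admissible fields in $H^2(\C^m)$. Point
evaluations are continuous, so every $\xi\in\cH$ satisfies
$\xi(z)\in T_{s(z)}Z$ and the inequality of Lemma~\ref{lem:second}. Apply
Theorem~\ref{thm:BL} and set $w=\theta_1\wedge\cdots\wedge\theta_{m'}$.
The boundary values of $w$ have norm one, so $w\not\equiv0$ and
$m'\leq n+1$. The admissible fields $(z-r)^2V_a(s)$ span $T_{s(z)}Z$ at
each $z\neq r$, so $m'=n+1$. Since $\theta_i\in\cH$ and
$\norm{\theta_i}=1$, we have $|\theta_i(0)|\leq\mu(s)$. This proves the
upper bound.

Write an admissible field as $\xi=\sum_if_i\theta_i$. The vector
$f=(f_i)\in H^2(\C^{n+1})$ has $|f|=|\xi|$ almost everywhere on
$\partial\D$, so $|f|\leq\sup|\xi|$ on $\D$. For admissible fields
$\xi_0,\ldots,\xi_n$, Hadamard's determinant inequality now gives
\begin{equation}\label{eq:hadamard}
 |\xi_0\wedge\cdots\wedge\xi_n|\leq|w|\prod_{i=0}^n\sup|\xi_i|
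 \qquad\text{on }\D.
\end{equation}

By homogeneity and compactness, there is $c_0>0$ such that every $x\in Z$
satisfies
\[
 |x\wedge V_{a_1}(x)\wedge\cdots\wedge V_{a_n}(x)|\geq c_0|x|^{ne+1}
\]
for some orthonormal vectors $a_1,\ldots,a_n\in\C^J$; one can take $n$ of
the standard basis vectors. Fix $z_0\in\D$ and make this choice for
$x=s(z_0)$. The left side is the same for all orthonormal bases of the
span of the $a_i$, so we may assume $\lambda(a_i)=0$ for $i\geq2$. Then
the fields
\[
 \xi_0=s,\qquad \xi_1=(z-r)^2V_{a_1}(s),\qquad
 \xi_i=(z-r)V_{a_i}(s)\quad(2\leq i\leq n)
\]
are admissible. Since $|s|\leq1$, $|a_i|=1$, and $|z-r|\leq2$, they are
bounded in terms of $V_1,\ldots,V_J$ alone. Evaluating
\eqref{eq:hadamard} at $z_0$ gives the lower bound.
\end{proof}

The exponent $ne+1$ does no harm, because the circle means of $\log|s|$
tend to zero. The next proof is the only place where we use the relation
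between $\cO_X(1)$ and $K_X$, apart from the final conversion of degrees.

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
The Euler sequence
\[
 0\longrightarrow\cO_X(-1)\longrightarrow E\longrightarrow
 T_X\otimes\cO_X(-1)\longrightarrow0
\]
gives $\det E\simeq K_X^{-1}\otimes\cO_X(-n-1)$. Since
$K_X^{-k}\simeq\cO_X(1)$, we can fix an isomorphism
\[
 (\det E)^{\otimes k}\simeq\cO_X(-1)^{\otimes(d-1)}.
\]
As $X$ is compact, it changes the Euclidean norms by a factor between
$C^{-1}$ and $C$. The disk $s$ is a nowhere vanishing section of
$[s]^*\cO_X(-1)$. Hence $w^{\otimes k}$ corresponds to
$h\,s^{\otimes(d-1)}$ for a holomorphic function $h$ on $\D$, and
\[
 C^{-1}|w|^k\leq|h|\,|s|^{d-1}\leq C|w|^k.
\]
Recall that $|s(0)|=\mu(s)$ and $|s|\leq1$. Lemma~\ref{lem:wedge} yields
\begin{equation}\label{eq:h}
 |h(0)|\leq C\mu(s),\qquad
 |h(z)|\geq C^{-1}c_1^k\,|z-r|^d\,|s(z)|^{k(ne+1)}.
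\end{equation}
By the second inequality, $G=(z-r)^d/h$ is locally bounded, hence
holomorphic on $\D$. The submean inequality gives
\[
 \log|G(0)|\leq\av_\rho(\log|G|)
 \leq\log(Cc_1^{-k})-k(ne+1)\,\av_\rho(\log|s|).
\]
Let $\rho\to1$ and use \eqref{eq:normalized}. We obtain
$r^d\leq Cc_1^{-k}|h(0)|$. With the first inequality in \eqref{eq:h}, this
gives $\mu(s)\geq c_1^kC^{-2}r^d$.
\end{proof}

\section{Rescaling and marked values}\label{sec:rescaling}

In the cone, a bubble appears as a zero of the limit map. The classical
Newton polygon rescaling then recovers the chain of spheres one at a time,
by induction on the order of that zero.

\begin{proof}[Proof of Lemma~\ref{lem:rescale}]
We argue by induction on $\nu$. If $\nu=0$, then $s_j(z_j)\to v$ and
$y=[v]$. Suppose $\nu\geq1$, and expand
\[
 s_j(z_j+\zeta)=\sum_{i\geq0}v_{j,i}\zeta^i.
\]
Then $v_{j,0}\neq0$, $v_{j,i}\to0$ for $i<\nu$, and $v_{j,\nu}\to v$.
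Cauchy's estimates give a constant $A$ with $|v_{j,i}|\leq A^{i+1}$ for all
$i$ and all large $j$. The numbers
\[
 \varepsilon_j=\max_{0\leq i<\nu}|v_{j,i}|^{1/(\nu-i)}
\]
are positive and tend to zero. Consider the maps
\[
 \tilde s_j(\zeta)=\varepsilon_j^{-\nu}s_j(z_j+\varepsilon_j\zeta)
 =\sum_{i\geq0}\varepsilon_j^{\,i-\nu}v_{j,i}\zeta^i.
\]
They take values in $Z$ and are defined on disks exhausting $\C$. Among
their coefficients of index $i<\nu$, the largest has norm one. The
coefficient of index $\nu$ tends to $v$, and the sum of the remaining
terms is $O(\varepsilon_j)$ on compact sets. A subsequence therefore
converges locally uniformly to a polynomial map $Q:\C\to\widehat X$ of the
form
\[
 Q(\zeta)=v'\zeta^{\nu'}+\cdots+v\zeta^\nu,\qquad
 v'\neq0,\quad 0\leq\nu'<\nu.
\]
After cancellation of the common factor of its components, $Q$ defines a
sphere of degree at most $\nu\leq d$, with value $[v']$ at $0$ and value
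$[v]$ at $\infty$. By \eqref{eq:H}, $[v]\in F$ if and only if $[v']\in F$.
Finally, $[\tilde s_j(0)]=[s_j(z_j)]\to y$. The induction hypothesis,
applied to $\tilde s_j\to Q$ at the origin, shows that $[v']\in F$ if and
only if $y\in F$.
\end{proof}

\section{Applications}\label{sec:applications}

Take $F=\{x\}$ in Theorem~\ref{thm:degree} and let $b$ be a local
coordinate. We recover the classical fact that every point of a Fano
$n$-fold lies on a rational curve of anticanonical degree at most $n+1$,
and with it the pointwise area bound of~\cite[Theorem~1.2]{DGX}. Lines in
$\PP^n$ show that the degree bound cannot be lowered.

Theorem~\ref{thm:degree} also applies to a general fiber of an almost
holomorphic fibration of $X$ over a base of positive dimension. As
explained in~\cite[Section~6]{DGX}, Campana's
criterion~\cite[Proposition~2.7]{Campana} then leads to the rational
connectedness of $X$. Since Theorem~\ref{thm:degree} involves no metric,
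this route no longer needs Yau's solution of the Calabi conjecture.

\end{document}
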